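# CONGRUENCES BETWEEN EIGENFORMS OF HALF-INTEGRAL WEIGHT

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

H. Hida asked whether a congruence between two newforms is inherited by their preimages under the Shimura correspondence (see [Ma, M-O]). Maeda [Ma] found an example modulo 433. Koblitz [Kb] and McGraw and Ono [M-O] studied related congruences between forms of different weights.

In integral weight, congruent eigenvalues give congruent Fourier coefficients for a simple reason: the $n$th coefficient of $f$ is the first coefficient of $T_nf$. Nothing like this is available in half-integral weight. There the Hecke operators only relate $c(n)$ to $c(nm^2)$. By a theorem of Waldspurger [W2], the coefficients with square-free index are essentially square roots of central $L$-values, and the eigenvalues appear to say little about them.

Throughout, $k\ge 2$ is an integer and $\ell\ge5$ is a prime not dividing the level $N$. We fix an isomorphism $\mathbb C\cong\overline{\mathbb Q}_\ell$. We let $\mathcal O$ be the ring of integers of a sufficiently large finite extension of $\mathbb Q_\ell$, with uniformizer $\lambda$ and residue field $\mathbb F$. A series in $\mathcal O[[q]]$ is *primitive* if it is non-zero modulo $\lambda$.

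Let $N$ be odd and square-free, and let $f=\sum a(n)q^n$ and $f'=\sum a'(n)q^n$ be newforms in $S_{2k}(\Gamma_0(N))$. Kohnen [Ko] attaches to them forms $g=\sum c(n)q^n$ and $g'=\sum c'(n)q^n$ of weight $k+\frac12$ and level $4N$. These are unique up to scalars, and we take them to be primitive.

**Hida's Question.** *Suppose that*

$$a(p)\equiv a'(p)\pmod{\lambda^m}\quad\text{for every prime } p\nmid 2N. \tag{1}$$

*Is there a unit $u$ for which $g\equiv ug'\pmod{\lambda^m}$?*

The natural approach is to construct $g$ and $g'$ from congruent modular symbols by the Shintani lift, as in [St]. However, both lifts might vanish modulo $\lambda$. To exclude this one needs a quadratic twist whose central value is a $\lambda$-adic unit, a problem raised by Prasanna [P]. Dummigan [Du] obtained congruences under hypotheses which include a condition on the valuations of certain $L$-values. For $\ell=2$ and $N=1$, Jin [J] recently obtained congruences on progressions modulo 8.

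We show that no information about $L$-values is needed. The method of Taylor and Wiles [T-W], in the form due to Diamond [Di] and Fujiwara, can be applied directly to forms of half-integral weight. Let $\bar\rho$ be the mod $\lambda$ Galois representation of $f$, and let $G_p$ be a decomposition group at $p$. We consider the following conditions.

(H1) $\bar\rho$ is absolutely irreducible over the quadratic subfield of $\mathbb Q(\zeta_\ell)$.

(H2) Either $\ell>2k$, or $a(\ell)$ is a unit and $2k\not\equiv2\pmod{\ell-1}$.

(H3) $\bar\rho$ is ramified at every prime $p\mid N$.

(H4) $\operatorname{Hom}_{G_p}(\bar\rho,\bar\rho(1))=0$ for every prime $p\mid N$.

In §2 we prove a multiplicity one theorem modulo $\lambda$, with the following consequences.

**Corollary 1.** *If $f$ satisfies* (H1), (H2) *and* (H3), *then the answer to Hida's question is yes, for every $m$.*

For a fundamental discriminant $D$ with $(-1)^kD>0$, put $\Lambda(f,D):=|D|^{k-\frac12}L(f\otimes\chi_D,k)$.

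**Corollary 2.** *Let $N=1$, and suppose that $\ell>4k$ does not divide the numerator of the Bernoulli number $B_{2k}$. If* (1) *holds, then $g\equiv ug'\pmod{\lambda^m}$ for a unit $u$. Moreover there is a $D_0$ such that, for every $D$, the following ratios lie in $\mathcal O$ and*

$$\frac{\Lambda(f,D)}{\Lambda(f,D_0)}\equiv\frac{\Lambda(f',D)}{\Lambda(f',D_0)}\pmod{\lambda^m}.$$

The weights need not be equal.

**Corollary 3.** *Let $f$ satisfy* (H1), (H2) *and* (H3). *Let $f'$ be a newform on $\Gamma_0(N)$ of weight $2k'$, where $2\le k'\le k$ and $k'\equiv k\pmod{\ell-1}$. If* (1) *holds with $m=1$, then $g\equiv ug'\pmod\lambda$ for a unit $u$.*

At a general level the eigenvalues do not determine an eigenform, even over $\mathbb C$. One must then compare coefficients whose indices agree locally.

**Corollary 4.** *Let $N$ be any multiple of $4$, and let $\chi$ be any even character modulo $N$. Let $g,g'\in S_{k+\frac12}(N,\chi)\cap\mathcal O[[q]]$ be eigenforms of the Hecke operators prime to $N$, with eigenvalues satisfying* (1). *Suppose that the newform attached to $g$ satisfies* (H1), (H2) *and* (H4). *Then*

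$$c(n)c'(n')\equiv c(n')c'(n)\pmod{\lambda^m}$$

*whenever $n/n'$ is the square of a $p$-adic unit for every $p\mid N$.*

## 2. Results

Let $\theta:=\sum_{n\in\mathbb Z}q^{n^2}$. If $4\mid L$, then $S_{k+\frac12}(L,\chi)$ denotes the usual space of cusp forms on $\Gamma_0(L)$, defined using the multiplier of $\theta$. For $p\nmid L$ we write $T_p$ for Shimura's operator $T(p^2)$. It sends $\sum c(n)q^n$ to the series whose $n$th coefficient is

$$c(p^2n)+\chi(p)\left(\frac{(-1)^kn}{p}\right)p^{k-1}c(n)+\chi(p)^2p^{2k-1}c(n/p^2). \tag{2}$$

We write $U_p$ for the operator $\sum c(n)q^n\mapsto\sum c(p^2n)q^n$.

For odd square-free $N$, Kohnen's space $S^+(N)\subset S_{k+\frac12}(4N)$ consists of the forms supported on those $n$ with $(-1)^kn\equiv0,1\pmod4$. For such $n$, formula (2) with $p=2$ and $\chi(2)=1$ defines an operator $T_2$ on $S^+(N)$.

If $f$ is a newform and $V$ is a space of forms, then $V[f]$ denotes the subspace on which $T_p=a(p)$ for almost all $p$. We require the following facts.

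**(S1)** (Shimura, Niwa, Cipra [Sh, N1, Ci].) There are linear maps from $S_{k+\frac12}(L,\chi)$ to $S_{2k}(L/2,\chi^2)$ with no common kernel. They carry $T_p$ for $p\nmid L$, and $U_p$ for $p\mid L$, to the usual Hecke operators. The $T_p$ are commuting normal operators, so $S_{k+\frac12}(L,\chi)$ is the direct sum of its $f$-parts.

**(S2)** (Niwa, Kohnen [N2, Ko].) Let $N$ be odd and square-free. The newforms occurring in $S^+(N)$ have level dividing $N$. If $f\in S_{2k}(\Gamma_0(N))$ is a newform, then $S_{k+\frac12}(4N)[f]$ has dimension 2, and $S^+(N)[f]$ is a line on which $T_2=a(2)$.

**(S3)** (Waldspurger [W1, W3].) The cusp forms of weight $k+\frac12$ generate a multiplicity-free sum of automorphic representations $\pi=\otimes\pi_v$ of the double cover of $SL_2$, all with the same $\pi_\infty$. For those which belong to a given $f$ and $\chi$, the component $\pi_p$ lies in a packet $\Pi_p$ depending only on $f$ and $\chi$. For each non-trivial character of $\mathbb Q_p$, at most one member of $\Pi_p$ has a Whittaker functional, and this functional is unique up to scalars. If $p$ is odd and both $f$ and $\chi$ are unramified at $p$, then $\Pi_p$ consists of one unramified principal series representation. Its spherical vectors have dimension 1, and its Iwahori-fixed vectors have dimension 2.

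We treat two cases together.

*Case I.* $N$ is odd and square-free, $\chi$ is trivial, and $\mathcal S:=S^+(N)$. The newform $f\in S_{2k}(\Gamma_0(N))$ satisfies (H3).

*Case II.* $N$ is a multiple of 4, and $\chi$ is an even character modulo $N$. Fix $\xi\ge1$, and put

$$\Omega:=\{n\ge1\ :\ n/\xi\in(\mathbb Z_p^\times)^2\text{ for all }p\mid N\}.$$

Choose a power $t$ of $N$, divisible by 8, such that membership in $\Omega$ depends only on $n$ modulo $t$. Let $\mathcal S$ consist of the forms in $S_{k+\frac12}(t^2,\chi)$ supported on $\Omega$. The newform $f$ satisfies (H4), and $\mathcal S[f]\ne0$.

In both cases put $S:=\mathcal S\cap\mathcal O[[q]]$. Let $\mathbb T$ be the $\mathcal O$-algebra of endomorphisms of $S$ generated by the $T_p$ with $p\nmid2N$. Let $\mathfrak m$ be the maximal ideal generated by $\lambda$ and the $T_p-a(p)$.

**Theorem 1.** *In either case, suppose that $f$ satisfies* (H1) *and* (H2). *Then $\mathbb T_{\mathfrak m}$ is a complete intersection, and $S_{\mathfrak m}$ is a free $\mathbb T_{\mathfrak m}$-module of rank one. If a primitive form in $\mathcal S[f]$ has a unit coefficient at $n_0$, then*

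$$\mathbb T_{\mathfrak m}\times S_{\mathfrak m}\to\mathcal O,\qquad (T,h)\mapsto\text{the coefficient of } q^{n_0}\text{ in }Th, \tag{3}$$

*is a perfect pairing.*

*Proof.* We may enlarge $\mathcal O$, so we assume that $\mathbb F$ contains the eigenvalues of every element in the image of $\bar\rho$.

Let $Q$ be a finite set of primes $p\nmid2N\ell$ such that $p\equiv1\pmod\ell$ and $\bar\rho(\mathrm{frob}_p)$ has distinct eigenvalues $\alpha_p,\beta_p$. We also write $Q$ for the product of these primes. Let $\Delta_Q$ be the largest quotient of $(\mathbb Z/Q)^\times$ of $\ell$-power order.

Put $(M,N_1):=(4,N)$ in Case I and $(M,N_1):=(t^2,1)$ in Case II, and assume that $\zeta_M\in\mathcal O$. Condition (H4) implies that $p\not\equiv1\pmod\ell$ for $p\mid N$. Hence $\ell\nmid M\varphi(M)$ in both cases. Define

$$V_Q:=\bigoplus_{\psi}S_{k+\frac12}(MN_1Q,\chi\psi),$$

where $\psi$ runs over the characters of $\Delta_Q$. In Case II we keep only the forms supported on $\Omega$. In Case I we impose no condition on the support. The group $\Delta_Q$ acts on $V_Q$ by diamond operators $\langle d\rangle$.

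**Lemma 1.** *The module $L_Q:=V_Q\cap\mathcal O[[q]]$ spans $V_Q$, and it is free of finite rank over $\mathcal O[\Delta_Q]$.*

*Proof of Lemma 1.* We multiply by $\theta$ to obtain sections of a line bundle, as in [Hi, Ra], and then use an argument of Nakajima [Na] (see also [C-G]).

Let $\Gamma^0:=\Gamma(M)\cap\Gamma_0(N_1Q)$, and let $\Gamma$ be the kernel of the map $\Gamma^0\to\Delta_Q$ given by the lower right entry. Let $X^0$ and $X$ be the corresponding smooth proper curves over $\mathcal O$, with geometrically connected fibres. Since $4\mid M$, both carry the Hodge bundle $\omega$, and $\omega^2\cong\Omega^1(C)$, where $C$ is the cuspidal divisor.

The group $\Delta_Q$ acts freely on $X\setminus C$, because the moduli problem is rigid. Every parabolic element of $\Gamma^0$ is unipotent, and so lies in $\Gamma$ because $Q$ is square-free. Since $C$ is finite étale over $\mathcal O$, it follows that $\Delta_Q$ also acts freely on $C$. Thus $X\to X^0$ is an étale cover with group $\Delta_Q$.

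The function $\theta$ has no zeros in the upper half plane. On $X(4)$ it has a simple zero at one cusp, and no other zero. Let $Z$ be the pullback of this cusp, and put

$$\mathcal L:=\omega^{k+1}(-Z-C).$$

Since $\theta$ is a unit in $\mathcal O[[q]]$, the $q$-expansion principle shows that $h\mapsto h\theta$ identifies $S_{k+\frac12}(\Gamma)\cap\mathcal O[[q^{1/M}]]$ with $H^0(X,\mathcal L)$. On each fibre,

$$\deg\mathcal L=(k+\tfrac12)\deg\omega-\deg C>2\deg\omega-\deg C=\deg\Omega^1.$$

Therefore $H^1(X,\mathcal L)=0$.

The bundle $\mathcal L$ is pulled back from $X^0$. Covering $X^0$ by two affine open sets gives an exact Čech sequence

$$0\to H^0(X,\mathcal L)\to C^0\to C^1\to0.$$

The modules $C^0$ and $C^1$ are flat over $\mathcal O[\Delta_Q]$, since the cover is étale. So $H^0(X,\mathcal L)$ is finite and flat over the local ring $\mathcal O[\Delta_Q]$, and hence is free.

The group $\Gamma_0(M)/\Gamma(M)$ acts on this module, and its order $M\varphi(M)$ is prime to $\ell$. Hence the forms with character $\chi$ at $M$ are a direct summand. This proves the lemma in Case I.

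In Case II it remains to show that the idempotent $h\mapsto h_\Omega:=\sum_{n\in\Omega}c(n)q^n$ preserves $S_{k+\frac12}(t^2Q,\chi\psi)$. We have

$$h_\Omega(z)=\sum_{u\bmod t}w(u)h(z+u/t),$$

where $w(d^2u)=w(u)$ for $d$ prime to $t$. If $\gamma\in\Gamma_0(t^2Q)$ has bottom row $(c,d)$, then

$$\begin{pmatrix}1&u/t\\0&1\end{pmatrix}\gamma=\gamma'\begin{pmatrix}1&d^2u/t\\0&1\end{pmatrix},$$

where $\gamma'\in\Gamma_0(t^2Q)$ has bottom row $(c,\,d-cd^2u/t)$. Now $c/t$ is divisible by 8, by $NQ$, and by every prime factor of $c$. Thus $\gamma$ and $\gamma'$ have the same character value and the same theta multiplier, and the claim follows.

Q.E.D. Lemma 1

In Case I, let $\alpha_2,\beta_2\in\mathbb F$ be the roots of $x^2-a(2)x+2^{2k-1}$, ordered so that

$$\alpha_2^2\ne2^{2k-2}. \tag{4}$$

This is possible, since otherwise $2^{4k-2}=2^{4k-4}$ in $\mathbb F$, and so $\ell=3$.

By (2), the lattice $L_Q$ is stable under the $T_p$ with $p\nmid2NQ$. It is also stable under the $U_p$ with $p\in Q$, and under $U_2$ in Case I. Let $S_Q$ be its localization at the ideal determined by $T_p\mapsto a(p)\bmod\lambda$ and $U_p\mapsto\alpha_p$. This is a direct summand of $L_Q$, so it is free over $\mathcal O[\Delta_Q]$. Every newform occurring in $S_Q$ has residual representation $\bar\rho$.

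**Lemma 2.** *Let $p\neq\ell$, and let $h=\sum_{n\ge1}c(n)q^n$ be a non-zero series over $\mathbb F$ or $\mathbb C$. If $p=2$, assume that $h$ satisfies Kohnen's support condition. Suppose that $T_ph=(\alpha+\beta)h$, where $\alpha\beta=\chi(p)^2p^{2k-1}\neq0$. Then $(U_p-\alpha)(U_p-\beta)h=0$. If $\alpha^2\ne\chi(p)^2p^{2k-2}$, then $(U_p-\beta)h\ne0$.*

*Proof of Lemma 2.* The first assertion is (2) at the index $p^2n$. Suppose that $U_ph=\beta h$. For $p^2\nmid n$, formula (2) gives

$$\left(\alpha-\chi(p)\left(\frac{(-1)^kn}{p}\right)p^{k-1}\right)c(n)=0.$$

(If $p=2$ and $n$ is excluded by the support condition, this is trivially true.) The first factor is non-zero, so $c(n)=0$. Since $c(p^2n)=\beta c(n)$ for all $n$, we obtain $h=0$.

Q.E.D. Lemma 2

**Lemma 3.** *There is an isomorphism $S_\emptyset\cong S_Q^{\Delta_Q}$ commuting with the $T_p$ for $p\nmid2NQ$.*

*Proof of Lemma 3.* Write $S^0_Q:=S_Q^{\Delta_Q}$ and $Q=Q'\cup\{p\}$. It suffices to compare $S^0_{Q'}$ with $S^0_Q$.

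Let $W$ be defined like $S^0_Q$, but without the condition on $U_p$. By (S1), a newform occurring in $W$ is either unramified or special at $p$. It cannot be special, for then $\alpha_p/\beta_p=p^{\pm1}=1$ in $\mathbb F$. The other conditions defining $W$ and $S^0_{Q'}$ concern only the residual representation and the components of $\pi$ away from $p$. So (S3) gives

$$\operatorname{rank}W=2\operatorname{rank}S^0_{Q'}. \tag{5}$$

Let $W_\alpha=S_Q^0$ and $W_\beta$ be the localizations of $W$ at $U_p\mapsto\alpha_p$ and $U_p\mapsto\beta_p$. We claim that the projections from $S^0_{Q'}$ to $W_\alpha$ and to $W_\beta$ are both injective modulo $\lambda$.

The kernel of either projection is stable under the $T_{p'}$ with $p'\nmid2NQ\ell$. By the Chebotarev Density Theorem, $T_p$ lies in the algebra which these operators generate on $S^0_{Q'}$. Thus a non-zero kernel contains a non-zero $h$ with $T_ph=(\alpha_p+\beta_p)h$. In $\mathbb F$ we have $\chi(p)^2p^{2k-2}=\alpha_p\beta_p$, and this differs from both $\alpha_p^2$ and $\beta_p^2$. By Lemma 2, both projections of $h$ are non-zero. This proves the claim.

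Comparing ranks with (5), we see that both projections are isomorphisms.

Q.E.D. Lemma 3

Let $\varepsilon$ be the $\ell$-adic cyclotomic character. Let $R_Q$ be the universal ring for deformations of $\bar\rho$ which have determinant $\varepsilon^{2k-1}\chi^2$, are unramified outside $NQ\ell$, and satisfy the following conditions.

(D1) If $\ell>2k$, the restriction to $G_\ell$ is Fontaine–Laffaille with weights $0$ and $2k-1$. Otherwise it has a free unramified quotient of rank one.

(D2) In Case I, inertia at each $p\mid N$ acts through its pro-$\ell$ quotient, a generator of which has trace 2.

Notice that in Case I these deformations are unramified at 2.

For $p\in Q$, the restriction of the universal deformation to $G_p$ is a sum of two characters, lifting $\alpha_p$ and $\beta_p$ [D-D-T, Lemma 2.44]. The restrictions to inertia of the characters lifting the $\beta_p$ make $R_Q$ an $\mathcal O[\Delta_Q]$-algebra. The natural surjection from $R_Q$ to $R:=R_\emptyset$ kills the augmentation ideal.

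**Lemma 4.** *The action of $\mathcal O[\Delta_Q]$ on $S_Q$ extends to an action of $R_Q$ in which the trace of $\mathrm{frob}_p$ acts as $\langle p\rangle^{-1}T_p$ for all $p\nmid2NQ\ell$.*

*Proof of Lemma 4.* The operators $T_p$ with $p\nmid 2NQ\ell$, together with $\Delta_Q$, generate a reduced local algebra of endomorphisms of $S_Q$. Since $\bar\rho$ is absolutely irreducible, the representations of the newforms occurring in $S_Q$ descend to a single representation over this algebra [Ca]. Its twist by $\langle\,\cdot\,\rangle^{-1}$ has the required determinant and traces.

The local conditions, and the compatibility with $\Delta_Q$, can be checked one newform at a time. Let $F$ be such a newform, arising from the character $\chi\psi$. By (S1), it belongs to an eigenform of level $MN_1Q/2$ and character $\chi^2\psi^2$ whose $U_p$-eigenvalues lift the $\alpha_p$.

The level is prime to $\ell$, and $a_F(\ell)\equiv a(\ell)\pmod\lambda$. Hence (D1) holds.

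In Case I, condition (H3) forces $F$ to be special at each $p\mid N$, which gives (D2). If $F$ had even level in Case I, then its $U_2$-eigenvalue would have square $\psi(2)^22^{2k-2}$. This contradicts (4). So $\rho_F$ is unramified at 2.

Finally let $p\in Q$. If $\psi$ is unramified at $p$, then so is $F$, as in Lemma 3. Otherwise $\psi^2$ is ramified at $p$, and $\rho_F|G_p$ is a sum of two characters. One is unramified and sends $\mathrm{frob}_p$ to $a_F(p)$, which lifts $\alpha_p$. The other agrees with $\psi^2$ on inertia. After twisting by $\psi^{-1}$, the character lifting $\beta_p$ therefore agrees with $\psi$ on inertia, as required.

Q.E.D. Lemma 4

We next choose the sets $Q$. Let $d_p$ be the dimension of the subspace of $H^1(G_p,\operatorname{ad}^0\bar\rho)$ allowed by our conditions, minus $\dim H^0(G_p,\operatorname{ad}^0\bar\rho)$.

For $p\in Q$ we have $d_p=1$. For $p\mid N$ we have $d_p=0$. In Case I this is because the allowed classes are the unramified ones. In Case II it follows from (H4), local duality, and the Euler characteristic formula.

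We also have $d_\ell\le1$. In the Fontaine–Laffaille case see [C-H-T, §2.4.1]. In the ordinary case, let $\mathfrak u\subset\mathfrak b\subset\operatorname{ad}^0\bar\rho$ be the nilpotent and Borel subalgebras. Inertia acts on $\mathfrak u$ by $\bar\varepsilon^{\,2k-1}$, which is neither $1$ nor $\bar\varepsilon$. So $H^1(G_\ell,\mathfrak u)$ has dimension one. By the long exact sequence, the classes in $H^1(G_\ell,\mathfrak b)$ with unramified image in $H^1(G_\ell,\mathfrak b/\mathfrak u)$ form a space of dimension at most $1+\dim H^0(G_\ell,\mathfrak b)$.

Let $r$ be the dimension of the dual Selmer group for $Q=\emptyset$. For every $n\geq1$ there is a set $Q_n$ of $r$ primes as above, all congruent to 1 modulo $\ell^n$, for which the dual Selmer group vanishes. This is the Chebotarev argument in the proof of [D-D-T, Theorem 2.49]. It applies by (H1), since a twist of $\bar\rho$ has cyclotomic determinant. The real place contributes $-1$ to the Greenberg–Wiles formula. Hence $R_{Q_n}$ is topologically generated over $\mathcal O$ by $r$ elements.

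Put $H_n:=\operatorname{Hom}_{\mathcal O}(S_{Q_n},\mathcal O)$ and $H:=\operatorname{Hom}_{\mathcal O}(S_\emptyset,\mathcal O)$. By Lemmas 1 and 4, $H_n$ is an $R_{Q_n}$-module which is finite and free over $\mathcal O[\Delta_{Q_n}]$. By Lemma 3, its module of coinvariants is $H$. This identification is $R_{Q_n}$-linear, because $R_{Q_n}$ is topologically generated by traces of Frobenius elements.

Diamond's patching theorem [Di, Theorem 2.1] states that for any such system with $H\neq0$, the ring $R/\lambda$ is a complete intersection and $H/\lambda$ is free over it. We check that $H\neq0$ below. Since $H$ is $\mathcal O$-flat, we conclude that

$$R\text{ is a complete intersection, and }H\text{ is free over }R. \tag{6}$$

The rank $d$ of $H$ is the dimension of the $f$-part of $S_\emptyset\otimes\mathbb C$. Let $\mathfrak n$ be the maximal ideal of $R$. By duality, $(S_\emptyset/\lambda)[\mathfrak n]$ has dimension $d$. We claim that $R$ acts faithfully on $S_{\mathfrak m}$, and that

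$$\dim_{\mathbb F}\,(S_{\mathfrak m}/\lambda)[\mathfrak n]=1. \tag{7}$$

In Case II we have $S_\emptyset=S_{\mathfrak m}\ne0$, so we need only show that $\dim\mathcal S[f]\le1$. Let $\pi$ contribute to $\mathcal S[f]$, and let $p\mid N$. The support condition selects the vectors of $\pi_p$ whose spectrum under the unipotent subgroup lies in $\xi(\mathbb Z_p^\times)^2$. Such a vector is determined by its images in the Whittaker quotients at the points of this set.

The diagonal subgroup $\mathbb Z_p^\times$ permutes these points transitively, and it acts on our vectors by a prescribed character. So the vectors inject into the Whittaker quotient at $\xi$. By (S3), they form at most a line, and $\pi_p$ is uniquely determined. At all other primes our vectors are spherical. Multiplicity one now gives $d=1$.

In Case I, let $g$ span $S^+(N)[f]$. The complex roots of $x^2-a(2)x+2^{2k-1}$ have absolute value $2^{k-\frac12}$ by Deligne's theorem. By Lemma 2 and (S2), the forms $g$ and $U_2g$ are therefore a basis of $S_{k+\frac12}(4N)[f]$, and $U_2$ has this characteristic polynomial. Thus $d=1$ if $\alpha_2\ne\beta_2$, and $d=2$ if $\alpha_2=\beta_2$.

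The same argument applies to every newform occurring in $S_{\mathfrak m}$, since all of them have level $N$ by (H3). Conversely, the newforms in $S_\emptyset$ have level $N$ by the proof of Lemma 4. So the same newforms occur in $S_{\mathfrak m}$ and $S_\emptyset$. Hence $R$ acts faithfully on $S_{\mathfrak m}$, and the trace of $\mathrm{frob}_2$ acts as $T_2$. By (4) and Lemma 2, the operator $U_2-\beta_2$ gives an injection

$$(S_{\mathfrak m}/\lambda)[\mathfrak n]\hookrightarrow(S_\emptyset/\lambda)[\mathfrak n].$$

If $d=1$, this proves (7). If $d=2$, then the source is killed by $(U_2-\alpha_2)^2$, and so is contained in the target. The injection is then the restriction of a nilpotent endomorphism of a two-dimensional space, and (7) follows again.

By (7) and Nakayama's lemma, $\operatorname{Hom}_{\mathcal O}(S_{\mathfrak m},\mathcal O)$ is generated over $R$ by any functional which is non-zero on the line $(S_{\mathfrak m}/\lambda)[\mathfrak n]$. The coefficient of $q^{n_0}$ is such a functional. Since the action is faithful, this module is isomorphic to $R$.

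The algebra $\mathbb T_{\mathfrak m}$ contains $R$ and commutes with it. So $\mathbb T_{\mathfrak m}=R$, and (3) is perfect. Finally, $R$ is Gorenstein by (6). Therefore $S_{\mathfrak m}\cong\operatorname{Hom}_{\mathcal O}(R,\mathcal O)$ is free of rank one.

Q.E.D. Theorem 1

*Proof of Corollary 1.* Both $g$ and $g'$ lie in $S_{\mathfrak m}$. Let $\phi,\phi':\mathbb T_{\mathfrak m}\to\mathcal O$ be their systems of eigenvalues. The pairing (3) identifies $g$ with $c(n_0)\phi$, and $g'$ with $c'(n_0)\phi'$. Since the forms are primitive, both $c(n_0)$ and $c'(n_0)$ are units. By (1) we have $\phi\equiv\phi'\pmod{\lambda^m}$. Therefore

$$g/c(n_0)\equiv g'/c'(n_0)\pmod{\lambda^m}.$$

Q.E.D.

*Proof of Corollary 2.* Only (H1) needs to be checked. By theorems of Deligne and Fontaine (see [Ed]), the characters of tame inertia at $\ell$ in $\bar\rho$ are either $1$ and $\bar\varepsilon^{\,2k-1}$, or the $(2k-1)$st powers of the two fundamental characters of level 2.

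If $\bar\rho$ is reducible, it follows that $a(n)\equiv\sigma_{2k-1}(n)\pmod\lambda$ for all $n$ prime to $\ell$. The operator $q\,d/dq$ is injective on forms mod $\ell$ of weight $2k<\ell-1$ [Sw]. So $f$ is congruent to the Eisenstein series, and $\ell$ divides the numerator of $B_{2k}$.

If $\bar\rho$ is induced from the quadratic subfield of $\mathbb Q(\zeta_\ell)$, then the ratio of the two inertia characters has order 2. Thus $\ell-1$ or $\ell+1$ divides $4k-2$, which is impossible. This proves (H1).

By [K-Z], every coefficient of $g$ is an $\mathcal O$-multiple of some $c(|D|)$, and $c(|D|)^2/\Lambda(f,D)$ is a non-zero constant, in the sense that the two sequences are proportional. Choose $D_0$ so that $c(|D_0|)$ is a unit. The second assertion follows on squaring the congruence for $c(|D|)/c(|D_0|)$.

Q.E.D.

*Proof of Corollary 3.* The form $h(z):=g'(z)E_{\ell-1}(4z)^{(k-k')/(\ell-1)}$ lies in Kohnen's space of weight $k+\frac12$, and $h\equiv g'\pmod\lambda$. Formula (2) is the same modulo $\ell$ for $k$ and $k'$. Hence $h$ defines a non-zero element of $(S/\lambda)[\mathfrak m]$. By Theorem 1, this space is spanned by $g$.

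Q.E.D.

*Proof of Corollary 4.* Take $\xi=n$ in Case II. By the proof of Lemma 1, the series $g_\Omega$ and $g'_\Omega$ lie in $S$. By (2), they have the same eigenvalues as $g$ and $g'$. If either is zero, there is nothing to prove. Otherwise the proof of Corollary 1 shows that they are $\mathcal O$-multiples of two forms which are congruent modulo $\lambda^m$. Since $n,n'\in\Omega$, the result follows.

Q.E.D.

**Remark 1.** If $g$ and $g'$ are primitive of the same weight, then by (2) a congruence $g\equiv ug'\pmod{\lambda^m}$ implies (1). So in Corollary 1 the eigenvalues and the half-integral weight forms are congruent to exactly the same depth.

**Remark 2.** By (3), for each $n$ there is a unique $t_n\in\mathbb T_{\mathfrak m}$ such that the $n$th coefficient of every $h\in S_{\mathfrak m}$ is the $n_0$th coefficient of $t_nh$. These elements play the role that the operators $T_n$ play in integral weight. The proof gives no formula for them.

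## 3. Examples

**Example 1.** The form attached to $\Delta=\sum\tau(n)q^n$ is [K-Z]

$$\delta=q-56q^4+120q^5-240q^8+9q^9+\cdots.$$

Let $\ell=13$. The image of $\bar\rho_\Delta$ contains $SL_2(\mathbb F_{13})$ [Sw], and $\tau(13)=-577738\equiv8\pmod{13}$.

If $k\equiv6\pmod{12}$, then the Deligne–Serre lifting lemma, applied to $\Delta E_{12}^{(k-6)/6}$, gives a level one eigenform $f$ of weight $2k$ with $f\equiv\Delta\pmod\lambda$. By Corollary 3, for every such $f$ the coefficient $c(1)$ is a unit, and $g/c(1)\equiv\delta\pmod\lambda$.

**Example 2.** Let $N$ be an odd prime, let $2k\in\{4,6,8,10,14\}$, and let $\ell>4k$. Suppose that $\bar\rho$ is irreducible. Then (H2) is clear, and (H1) follows from the inertia argument in the proof of Corollary 2.

If (H3) failed, then level lowering [Ri] would produce a cusp form of level one and weight $2k$, and there is none. So in these weights every congruence modulo $\lambda^m$ between such newforms descends to half-integral weight.

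**Example 3.** Let $N=1$, and let $k$ be odd. The Saito–Kurokawa lift of $f$ has weight $k+1$. Its coefficient at the binary form $[a,b,c]$ is

$$\sum_{d\mid(a,b,c)}d^k\,c_g\!\left(\frac{4ac-b^2}{d^2}\right),$$

where $c_g(n)$ is the $n$th coefficient of $g$. This lift is non-zero modulo $\lambda$. Under the hypotheses of Corollary 2, the lifts of $f$ and $f'$ are therefore congruent modulo $\lambda^m$, coefficient by coefficient, up to a unit.

## 4. Concluding remarks

Theorem 1 does not answer Hida's question in every case. It says nothing about reducible $\bar\rho$, or about non-ordinary primes $\ell<2k$. It also omits weight $\frac32$, where the degree estimate in Lemma 1 fails.

The most interesting omission is that of primes $p\mid N$ at which $\bar\rho$ is unramified. In integral weight one reaches such levels using Ihara's lemma and Poincaré duality. We have no substitute for this duality in half-integral weight. Nevertheless, we expect that only the Atkin–Lehner signs should matter.

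**Conjecture.** Corollary 1 remains true without (H2) and (H3), provided that $f$ and $f'$ have the same Atkin–Lehner eigenvalues and that (1) is used to compare $g$ and $g'$ separately on each of the two sets $\left\{n:\left(\frac n\ell\right)=\pm1\right\}$.
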